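\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Property}{Property}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{The Sub-packetization Level of Optimal Access\\ Quantum MDS Array Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an MDS array code of length $n$ that corrects $r$ erasures repairs a node from $d=n-r+\theta-1$ helper nodes, at least a fraction $1/\theta$ of their content has to be accessed. Classical codes meet this bound with sub-packetization level $\theta^{\lceil n/\theta\rceil}$. In this paper, we determine the least sub-packetization level $N^*$ with which quantum MDS array codes can meet it, up to a constant factor in the exponent. Under the usual convention that the content accessed at a helper node does not depend on the other helper nodes, we prove that $\log N^*=\Theta((n/\theta+n-d)\log\theta)$ for all repair degrees and all code rates bounded away from zero. The term $n-d$ has no classical counterpart. It comes from the monogamy of entanglement, and the lower bound holds for arbitrary codes and arbitrary repair operations. For the upper bound, we give a generic construction method that appends the qudits of some code instances to other instances and reduces node repair to a network flow problem. In particular, if $\theta$ is proportional to $n$, then $N^*=\theta^{n-d+O(1)}$. This can be as large as $2^{\Theta(n\log n)}$, although classical codes need only a polynomial sub-packetization level in the same regime.
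\end{abstract}

\section{Introduction}
A large quantum memory is expected to consist of many modules, and a single event such as a cosmic ray impact can destroy the content of a whole module \cite{Xu}. The stored state should therefore be encoded across the modules, which we call nodes. Quantum maximum distance separable (MDS) codes do so with the least storage overhead: $n=k+2r$ nodes protect $k$ nodes' worth of quantum information against the loss of any $r$ nodes. If each node holds $N$ qudits, we speak of an \textit{array code} with \textit{sub-packetization level} $N$. A failed node is rebuilt with the help of $d$ surviving nodes, where $d$ is called the \textit{repair degree}. Since operations between nodes are expensive, the repair should touch as few qudits as possible.

For classical codes this problem is well understood. Let $t=n-r$ and $d=t+\theta-1$ with $2\le\theta\le r$. An MDS array code of length $n$ and dimension $t$ must read at least $dN/\theta$ symbols to repair a node \cite{Dimakis}, and it has the \textit{$\theta$-optimal access property} if this many always suffice. The price of the property is a large $N$. After a first lower bound in \cite{TWB}, it was shown in \cite{BVK} that linear codes in which the positions read depend only on the failed node need
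\begin{equation}\label{eq:classical}
N\ge\theta^{\lceil n/\theta\rceil}.
\end{equation}
This value was attained for $d=n-1$ in \cite{YB,SVK,LTT}, for every $d$ over large fields in \cite{RKV}, explicitly for $\theta\le4$ in \cite{VBK}, and explicitly for every $d$ in \cite{LWHY}.

Much less is known for quantum codes. Senthoor \cite{Senthoor} considered the repair of quantum MDS codes from the minimum number $d=t$ of helper nodes. He proved that, on a star network centered at the new node, it is optimal to download their entire content and then return it, and he left the case $d>t$ open. Quantum locally recoverable codes \cite{GG} contact few nodes, but give up the MDS property. The schemes in \cite{SS} benefit from additional nodes when the message is recovered, rather than a node, and the codes in \cite{Hu} use entanglement to repair classical data. We know of no published construction of quantum MDS array codes with the $\theta$-optimal access property, and of no published bound on the sub-packetization level that they need.

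In this paper, we study the least such level $N^*=N^*(n,k,d)$. As in the classical works above, the qudits accessed at a helper node are not allowed to depend on which other nodes help. We prove that
\begin{equation}\label{eq:intro}
\theta^{\max\{n-d,\ \lceil (n-1)/\theta\rceil\}}\ \le\ N^*\ \le\ w\binom{w}{g}\theta^{g}(e\theta)^{n/\theta},
\end{equation}
where $g=n-d-1+\lceil 2d/k\rceil$ and $w=g+\lfloor n/\theta\rfloor$. When the rate $k/n$ is bounded away from zero, this gives
\begin{equation*}
\log N^*=\Theta\Big(\big(\tfrac n\theta+n-d\big)\log\theta\Big),
\end{equation*}
and it gives $N^*=\theta^{n-d+O(1)}$ if moreover $\theta$ is proportional to $n$. Thus every node that may stay out of the repair contributes a factor $\theta$ to the first term of the lower bound, while such nodes play no role in \eqref{eq:classical}. For $d=n-1$ we reach the classical value $r^{\lceil n/r\rceil}$.

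Our construction starts from the method that Liu, Li, and Tang \cite{LLT} devised to give classical codes several repair degrees, which is related to piggybacking \cite{RSR}. They space share instances of a code and read only some of the instances during a repair. The data of the failed node in the other instances is appended to the parity-check equations of those that are read, where it uses the equations freed by the additional helper nodes. Two changes are needed here. First, quantum data cannot be copied, so the appended data is moved instead, which turns the instances into a network. Second, applying the method to one node after another gives $N=\theta^n$, and the grouping of nodes that lowers the exponent in \cite{LLT} is impossible for quantum codes with $d<n-1$ (see Remark \ref{rem:group}). We instead discard most of the instances, and compensate for them by appending message qudits as well.

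Several other ingredients are borrowed. Networks of MDS constraints are known in quantum coding as perfect tensor networks \cite{HaPPY}, and the relation between generic tensors and cuts appears in \cite{RTN}. We choose coefficients as in algebraic network coding \cite{KM}, and index instances by sets of nodes as in layered codes \cite{layered}. The lower bound combines an entropic form of the intersection argument of \cite{TWB,BVK} with an iteration of the fact, used in \cite{GG}, that quantum data cannot be recovered from two disjoint sets.

The paper proceeds as follows. Section II fixes the model. Section III presents the generic construction method, and Section IV applies it. Section V proves the lower bound. Section VI compares the bounds with each other and with classical codes, and Section VII draws the conclusion.

\section{Preliminaries}
This section defines quantum MDS array codes and the optimal access property, and collects the entropy inequalities that we need. Write $[a:b)=\{a,a+1,\cdots,b-1\}$. Throughout the paper,
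\begin{equation*}
k\ge1,\qquad n=k+2r,\qquad t=n-r=k+r,\qquad 2\le\theta\le r,\qquad d=t+\theta-1.
\end{equation*}
Note that $n-1-d=r-\theta$ surviving nodes are not contacted during a repair.

\subsection{Structure of Quantum MDS Array Codes}
A qudit is a system of dimension $q\ge 2$. An $[[n,k]]$ quantum array code with sub-packetization level $N$ is an isometry from $kN$ message qudits to $nN$ stored qudits. The latter are divided into sets $A_0,\cdots,A_{n-1}$ of size $N$, and node $j$ holds $A_j$. For $\cL\subseteq[0:n)$, let $A_{\cL}=\bigcup_{j\in\cL}A_j$.

Take the message to be maximally entangled with a reference $R$ of $kN$ qudits, and let $\psi$ be the resulting pure state of $R$ and the stored qudits. Conversely, every pure state of these systems in which $R$ is maximally mixed defines a code. The code has the \textit{MDS property} if the erasure of any $r$ nodes can be corrected. By \cite{SN}, this holds if and only if $R$ and $A_{\cL}$ are in a product state for every $r$-subset $\cL$.

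\begin{Lemma}[\cite{Rains,HG}]\label{lem:pure}
In the state $\psi$ of a quantum MDS array code, any $t$ nodes are jointly maximally mixed.
\end{Lemma}

Let $S(X)$ be the von Neumann entropy, to base $q$, of a set $X$ of qudits in $\psi$, and let $S(P|X)=S(P\cup X)-S(X)$. Adding one qudit to a set changes its entropy by at most $1$, the function $S$ is submodular (strong subadditivity), and
\begin{equation}\label{eq:wm}
S(P|X)+S(P|Y)\ge0
\end{equation}
for pairwise disjoint $P,X,Y$ (weak monotonicity), see \cite{NC}. For a set $X$ of stored qudits, define its \textit{deficiency} as $\Delta(X)=|X|-S(X)$.

\begin{Property}
For any sets $X,Y$ of stored qudits,
\begin{itemize}
\item[P1.] $0\le\Delta(X)\le\Delta(X\cup Y)\le\Delta(X)+2|Y|$;
\item[P2.] $\Delta(X\cup Y)+\Delta(X\cap Y)\ge\Delta(X)+\Delta(Y)$;
\item[P3.] $\Delta(X)\le2|X\cap A_{\cL}|$ for every $r$-subset $\cL$, if the code is MDS.
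\end{itemize}
\end{Property}
Here P1 and P2 restate the first two facts above. P3 follows from P1, because $\Delta(X\setminus A_{\cL})=0$ by Lemma \ref{lem:pure}.

\subsection{Optimal Access Property}
Let $B$ be a set of stored qudits outside $A_i$. Node $i$ is \textit{repairable from} $B$ if some quantum channel with input $B$ and output $B\cup A_i$ maps $\mathrm{Tr}_{A_i}\psi$ to $\psi$. Such a channel restores every encoded state without touching any other qudit. The following lemma is proved in Appendix \ref{app:repair}.

\begin{Lemma}\label{lem:repair}
If node $i$ of a quantum MDS array code is repairable from $B$, then $S(A_i|B)=-N$, i.e., $\Delta(A_i\cup B)=2N+\Delta(B)$.
\end{Lemma}

Suppose that $B\subseteq A_{\cH}$ for a set $\cH$ of $d$ helper nodes, and let $\cD=[0:n)\setminus(\cH\cup\{i\})$. Apply P3 to $A_i\cup B$, with $\cL$ consisting of $\cD$ and any $\theta$ helper nodes. By Lemma \ref{lem:repair}, these $\theta$ nodes hold at least $N$ qudits of $B$. Averaging gives $|B|\ge dN/\theta$. Since $\theta<d$, equality forces $B$ to contain exactly $N/\theta$ qudits of each helper node.

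\begin{Definition}\label{def:access}
A quantum MDS array code has the \textit{$\theta$-optimal access property} if there are sets $B_{i,j}\subseteq A_j$ of size $N/\theta$, for $i\ne j$, such that every node $i$ is repairable from $B_{i,\cH}=\bigcup_{j\in\cH}B_{i,j}$ for every $d$-subset $\cH$ of $[0:n)\setminus\{i\}$. The least sub-packetization level of such an $[[n,k]]$ code, over all $q$, is denoted by $N^*=N^*(n,k,d)$.
\end{Definition}

If the accessed qudits are sent to the new node and returned afterwards, such a code communicates $2dN/\theta$ qudits, compared with $2tN$ for $d=t$ in \cite{Senthoor}.

\section{A Generic Construction Method}\label{sec:generic}
In this section, we build a quantum array code from a weighting of the subsets of $[0:n)$. The code is always MDS, and it has the $\theta$-optimal access property whenever certain flows exist.

\subsection{The Generic Construction Method}
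The method takes non-negative integers $\mu(K)$ for $K\subseteq[0:n)$, not all zero, and non-negative integers $\lambda(K,j)$ for $j\in K$, subject to
\begin{itemize}
\item[C1.] $\sum_{j\in K}\lambda(K,j)\le k\mu(K)$ for every $K$.
\end{itemize}
Set $N=\sum_K\mu(K)$. We form a multigraph whose vertices are the subsets $K$. An edge is either \textit{open}, with one end, or a \textit{bond}, with two ends. The open edges will be the qudits.

\textbf{\textit{Step 1: Space sharing.}} Give the vertex $K$ exactly $k\mu(K)$ open edges that belong to the message, and $\mu(K)$ open edges that belong to node $j$, for each $j\in[0:n)$. Thus $K$ stands for a code instance with $\mu(K)$ qudits per node. It will be read during the repair of the nodes in $K$. We call these edges \textit{wires}, and we call $K$ their \textit{home}.

\textbf{\textit{Step 2: Appending the data of the nodes.}} For $j\notin K$, lead every wire of node $j$ with home $K$ through the vertex $K\cup\{j\}$. That is, the wire now consists of a bond between $K$ and $K\cup\{j\}$, followed by an open edge of node $j$ at $K\cup\{j\}$.

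\textbf{\textit{Step 3: Appending message qudits.}} For each $j\in K$, lead $\lambda(K,j)$ of the message wires with home $K$ through the vertex $K\setminus\{j\}$ in the same way. By C1, distinct wires can be used for distinct $j$.

Every wire still has exactly one open edge. Hence node $j$ has $N$ open edges, which we identify with $A_j$, and all of them lie at vertices containing $j$. The $kN$ open message edges are identified with $R$. The vertex $K$ meets $(n+k)\mu(K)=2t\mu(K)$ edges of its own wires, and two edges of every wire that is led through it. So its degree is an even number $2p_K$, and
\begin{equation*}
2p_K\le(n+k)\mu(K)+2\sum_{j\in K}\mu(K\setminus\{j\})+2k\sum_{j\notin K}\mu(K\cup\{j\})\le2nN.
\end{equation*}

Let $q$ be any prime power with
\begin{equation}\label{eq:q}
q>\max\left\{2nN,\ 2\binom nr+2n\binom{n-1}{d}\right\}.
\end{equation}
Assign a variable $x_\ell\in\mathbb F_q$ to every edge $\ell$, and a coefficient $\gamma_\ell\in\mathbb F_q$, to be fixed below, to every bond. The \textit{parity-check group} (PCG) of the vertex $K$ is
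\begin{equation}\label{eq:pcg}
\sum_{\ell\text{ meets }K}\gamma_{K,\ell}\,\zeta_{K,\ell}^{\,z}\,x_\ell=0,\qquad 0\le z<p_K.
\end{equation}
Here the $\zeta_{K,\ell}$ are $2p_K$ distinct elements of $\mathbb F_q$. Further, $\gamma_{K,\ell}=\gamma_\ell$ if $\ell$ is a bond and $K$ is the larger of its two ends, and $\gamma_{K,\ell}=1$ otherwise. Let $\mathcal Z$ be the set of common solutions of all the PCGs. The new code $\mathcal C(\mu,\lambda)$ is given by the state
\begin{equation}\label{eq:state}
\ket\psi\ \propto\ \sum_{x\in\mathcal Z}\ket{x_R}\ket{x_{A_0}}\cdots\ket{x_{A_{n-1}}}.
\end{equation}

Both properties of this code are obtained by orienting the edges. Let $\cV$ be a set of vertices. An orientation of the edges that meet $\cV$ is \textit{balanced on} $\cV$ if exactly $p_K$ edges point to $K$, for every $K\in\cV$. An edge with exactly one end in $\cV$ is an \textit{input} if it points to that end, and an \textit{output} otherwise. The next lemma is proved in Appendix \ref{app:orient}.

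\begin{Lemma}\label{lem:orient}
For every orientation that is balanced on $\cV$, there is a nonzero polynomial $\Gamma$, of degree at most $2$ in each $\gamma_\ell$, with the following property. If $\Gamma(\gamma)\ne0$, then every assignment of values to the inputs extends uniquely to a solution, on the edges meeting $\cV$, of the PCGs of $\cV$. The same holds for the outputs.
\end{Lemma}

We shall use $\binom nr$ orientations for the MDS property and at most $n\binom{n-1}d$ for the repair, none of which depends on $\gamma$. By \eqref{eq:q}, the product of their polynomials has degree less than $q$ in each variable. It is therefore nonzero at some point over $\mathbb F_q$, and we fix $\gamma$ to be such a point.

\begin{Theorem}\label{thm:mds}
$\mathcal C(\mu,\lambda)$ is an $[[n,k]]$ quantum MDS array code with sub-packetization level $N$.
\end{Theorem}
\begin{proof}
Let $\cL$ be an $r$-subset of $[0:n)$. Direct the message wires and the wires of the nodes in $\cL$ towards their homes, and all other wires away from their homes. A wire that is led through a vertex enters it once and leaves it once. Of the wires with home $K$, exactly $(k+r)\mu(K)=t\mu(K)$ enter $K$ and $t\mu(K)$ leave it. So the orientation is balanced on the set of all vertices. Its inputs are $R\cup A_{\cL}$, and its outputs are the qudits of the other $t$ nodes.

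By Lemma \ref{lem:orient}, the projections of $\mathcal Z$ to the inputs and to the outputs are both bijections onto $\mathbb F_q^{tN}$. Hence \eqref{eq:state} is maximally entangled between these two sets, and $R\cup A_{\cL}$ is maximally mixed. Thus $\psi$ defines a code, and $R$ and $A_{\cL}$ are in a product state.
\end{proof}

\subsection{Repair Property}
For $i\in K$, define the \textit{surplus} of $K$ in the repair of node $i$ as
\begin{equation}\label{eq:surplus}
\eta_i(K)=\mu(K\setminus\{i\})-(\theta-1)\mu(K).
\end{equation}
The first term is the amount of data of node $i$ that is appended to $K$. The second term is the room that the $\theta-1$ additional helper nodes create there. We require that the surplus can be carried to vertices with room to spare.
\begin{itemize}
\item[C2.] For every node $i$ and every $d$-subset $\cH$ of $[0:n)\setminus\{i\}$, there are real numbers $f(K,j)$, for $K\ni i$ and $j\in K\setminus\{i\}$, such that
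\begin{equation}\label{eq:cap}
0\le f(K,j)\le\begin{cases}\lambda(K,j)+\mu(K\setminus\{j\}),&\text{if }j\in\cH,\\ \lambda(K,j),&\text{otherwise,}\end{cases}
\end{equation}
and, for every $K\ni i$,
\begin{equation}\label{eq:cons}
\sum_{j\in K\setminus\{i\}}f(K,j)-\sum_{j\notin K}f(K\cup\{j\},j)=\eta_i(K).
\end{equation}
\end{itemize}
In other words, $f(K,j)$ is a flow on the arc from $K$ to $K\setminus\{j\}$, with capacities \eqref{eq:cap} and supplies $\eta_i$.

\begin{Theorem}\label{thm:repair}
If C1 and C2 hold, then $\mathcal C(\mu,\lambda)$ has the $\theta$-optimal access property.
\end{Theorem}
\begin{proof}
Let $\cV_i=\{K\mid i\in K\}$, and for $j\neq i$ let $B_{i,j}$ be the set of open edges of node $j$ at the vertices of $\cV_i$. A wire of node $j$ ends in $\cV_i$ if and only if its home lies in $\cV_i$, so $|B_{i,j}|=\sum_{K\ni i}\mu(K)$. Summing \eqref{eq:cons} over $\cV_i$ gives
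\begin{equation*}
0=\sum_{K\ni i}\eta_i(K)=N-\theta\sum_{K\ni i}\mu(K).
\end{equation*}
Hence $|B_{i,j}|=N/\theta$.

Now fix $\cH$, and orient the edges that meet $\cV_i$ as follows. The wires of the nodes in $\cH$ point away from their homes. If a wire of node $i$ is led through a vertex, then both of its edges point to that vertex. All other wires point towards their homes. A bond with exactly one end in $\cV_i$ joins some $K\ni i$ to $K\setminus\{i\}$. It belongs either to node $i$ or to a message wire with home $K$, and in both cases it points to $K$. Therefore the outputs are exactly $B_{i,\cH}$, and the inputs consist of $A_i$ and some further set $Y$ of edges. At $K\in\cV_i$, the in-degree minus the out-degree is
\begin{equation*}
\big(k+(n-d)-d\big)\mu(K)+2\mu(K\setminus\{i\})=2\eta_i(K).
\end{equation*}

For $j\in K\setminus\{i\}$, the number of bonds that point from $K\setminus\{j\}$ to $K$ is the upper bound in \eqref{eq:cap}. As the capacities and supplies are integers, $f$ may be taken integral \cite{FF}. Reverse $f(K,j)$ of these bonds. This lowers the above difference by $2f(K,j)$ at $K$, and raises it by the same amount at $K\setminus\{j\}$. By \eqref{eq:cons}, the new orientation is balanced on $\cV_i$, and it has the same inputs and outputs.

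By Lemma \ref{lem:orient}, the PCGs of $\cV_i$ determine the variables of the bonds inside $\cV_i$ from the inputs, and otherwise say precisely that
\begin{equation*}
x_{B_{i,\cH}}=G(x_{A_i},x_Y)
\end{equation*}
for an invertible linear map $G$. Among the edges that meet $\cV_i$, only those in $Y$ can occur in the other PCGs. So $x_{A_i}$ ranges over $\mathbb F_q^N$ independently of $x_Y$ and of the edges that do not meet $\cV_i$. Let $U$ be the unitary $\ket y\mapsto\ket{Gy}$ on $B_{i,\cH}$. Then
\begin{equation}\label{eq:split}
U^{-1}\ket\psi=\Big(q^{-N/2}\sum_{y\in\mathbb F_q^N}\ket y_{A_i}\ket y_{\hat A}\Big)\otimes\ket\chi,
\end{equation}
where $\hat A$ is a set of $N$ qudits of $B_{i,\cH}$ and $\chi$ is a state of all remaining systems. Node $i$ is thus repaired as follows.
\begin{itemize}
\item[1)] Apply $U^{-1}$ to $B_{i,\cH}$.
\item[2)] Discard $\hat A$, and prepare the first factor of \eqref{eq:split} on new qudits $A_i$ and $\hat A$.
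\item[3)] Apply $U$ to $B_{i,\cH}$.
\end{itemize}
By \eqref{eq:split}, the result is $\psi$.
\end{proof}

\begin{Example}\label{ex:product}
Let $\mu(K)=(\theta-1)^{n-|K|}$ and $\lambda=0$. All surpluses vanish, so $f=0$ satisfies C2. This gives a code with the $\theta$-optimal access property and $N=\theta^n$ for all parameters. It corresponds to appending the data of one node after another.

For instance, take $n=5$, $k=1$, $\theta=2$ and $d=4$. Then the vertex $K$ has degree $6+2|K|$. In the repair of node $0$, four edges point to the vertex $\{0\}$: a message edge, two qudits of node $0$, and the bond from $\emptyset$. The four bonds to the vertices $\{0,j\}$ point away from it.
\end{Example}

\section{Code Constructions by Applying the Generic Method}
In this section, we choose weights with a much smaller sum than in Example \ref{ex:product}, first for $d=n-1$ and then for every $d$.

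\subsection{A Code $\mathcal C_1$ with Repair Degree $n-1$}
When all surviving nodes help, the nodes can be grouped as in the classical codes of \cite{YB,SVK,LTT}.

\begin{Theorem}\label{thm:full}
For $\theta=r$, there is an $[[n,k]]$ quantum MDS array code $\mathcal C_1$ with the $\theta$-optimal access property and $N=r^{\lceil n/r\rceil}$, for every prime power $q$ satisfying \eqref{eq:q}.
\end{Theorem}
\begin{proof}
Partition $[0:n)$ into $\lceil n/r\rceil$ groups of size at most $r$. For a group $J$, let $\mu_J(K)$ be $r-|J|$ if $K\cap J=\emptyset$, be $1$ if $|K\cap J|=1$, and be $0$ otherwise. Put $\mu=\prod_J\mu_J$ and $\lambda=0$. Then C1 holds and $N=r^{\lceil n/r\rceil}$.

Let $i\in K\cap J$ and $m=\prod_{J'\ne J}\mu_{J'}(K)$. By \eqref{eq:surplus}, $\eta_i(K)$ equals $-(|J|-1)m$ if $K\cap J=\{i\}$, equals $m$ if $|K\cap J|=2$, and vanishes otherwise. Set $f(K,j)=m=\mu(K\setminus\{j\})$ if $K\cap J=\{i,j\}$, and $f=0$ elsewhere. Then \eqref{eq:cons} holds. So does \eqref{eq:cap}, since every $j\ne i$ is a helper node. Theorems \ref{thm:mds} and \ref{thm:repair} complete the proof.
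\end{proof}

\subsection{A Code $\mathcal C_2$ with an Arbitrary Repair Degree}
We now truncate the weights of Example \ref{ex:product} at sets of size $w$. This creates a surplus at the largest vertices, and we make room for it by lowering the weights of the sets of size at most $v$. The parameters are
\begin{equation}\label{eq:param}
v=\left\lfloor\frac n\theta\right\rfloor,\qquad c=\left\lceil\frac{2d}k\right\rceil,\qquad g=n-1-d+c,\qquad w=v+g,\qquad\Lambda=w\binom wg.
\end{equation}
Note that $v\ge2$, because $n>2r\ge2\theta$. Assume for now that $w\le n-1$. For $u\in[0:n)$, let $\pi_u=\binom{n-1}u(\theta-1)^{-u}$. Then
\begin{equation}\label{eq:ratio}
\frac{\pi_{u+1}}{\pi_u}=\frac{n-1-u}{(u+1)(\theta-1)}\le1\qquad\text{for }v\le u<n-1,
\end{equation}
since $(u+1)\theta\ge n$ in this range. Define $\mu(K)=\mu_{|K|}$ and $\lambda(K,j)=\lfloor k\mu_{|K|}/|K|\rfloor$, where
\begin{equation}\label{eq:mu}
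\mu_p=\begin{cases}
\Lambda(\theta-1)^{w-p}\,(1-\pi_w/\pi_v),&\text{if }0\le p\le v,\\
\Lambda(\theta-1)^{w-p},&\text{if }v<p\le w,\\
0,&\text{if }p>w.
\end{cases}
\end{equation}
These numbers are non-negative by \eqref{eq:ratio}. They are integers, because the identity $\binom{n-1}w\binom wg=\binom{n-1}v\binom{n-1-v}g$ gives
\begin{equation}\label{eq:int}
\Lambda(\theta-1)^{g}\,\frac{\pi_w}{\pi_v}=w\binom{n-1-v}{g}.
\end{equation}
Condition C1 holds by the choice of $\lambda$.

\begin{Lemma}\label{lem:flow}
The weights in \eqref{eq:mu} satisfy C2.
\end{Lemma}
\begin{proof}
Fix $i$ and $\cH$, and call $|K|-1$ the \textit{level} of a vertex $K\ni i$. The surplus of a vertex of level $u$ is $\mu_u-(\theta-1)\mu_{u+1}$. By \eqref{eq:mu} and \eqref{eq:int}, it equals $\Lambda$ for $u=w$, equals $-w\binom{n-1-v}g$ for $u=v$, and is zero at all other levels.

We define $f$ as a sum of path flows. Take a vertex $K$ of level $w$ and a $g$-subset $J$ of $K\setminus\{i\}$, and let $h=|J\cap\cH|$. Only $n-1-d$ nodes other than $i$ lie outside $\cH$, so $h\ge c$. An ordering of $J$ defines a path from $K$ to $K\setminus J$, which deletes the elements of $J$ one at a time. There are $h(g-1)!$ orderings that begin with a helper node. Along each of their paths we send the amount
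\begin{equation}\label{eq:path}
\frac{w}{h\,(g-1)!}\ \le\ \frac gc\cdot\frac w{g!}.
\end{equation}
Every pair $(K,J)$ thus carries $w$ in total. Hence a vertex of level $w$ emits $w\binom wg=\Lambda$, and a vertex of level $v$ absorbs $w\binom{n-1-v}g$. This proves \eqref{eq:cons}. It remains to check \eqref{eq:cap} on the arcs that leave a vertex $K$ of level $u$, where $v<u\le w$.

\textit{Case 1.} If $u=w$, then $f(K,j)=0$ for $j\notin\cH$. For $j\in\cH$ we have $f(K,j)\le\Lambda=\mu_w=\mu(K\setminus\{j\})$.

\textit{Case 2.} Let $v<u<w$. Consider the flow that sends $w/g!$ along the path of every ordering, for every pair as above. It is invariant under the permutations of $[0:n)\setminus\{i\}$ and has total value $\Lambda\binom{n-1}w$. This value is therefore spread evenly over the $u\binom{n-1}u$ arcs that leave level $u$. By \eqref{eq:path}, $f$ is at most $g/c$ times this flow. Using $\pi_u\ge\pi_{w-1}$ and \eqref{eq:ratio}, we obtain
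\begin{equation*}
f(K,j)\le\frac gc\cdot\frac{\Lambda\binom{n-1}w}{u\binom{n-1}u}
=\frac gc\cdot\frac{\mu_{u+1}}u\cdot\frac{(\theta-1)\pi_w}{\pi_u}
\le\frac gc\cdot\frac{\mu_{u+1}}u\cdot\frac{n-w}w
\le\frac{k\mu_{u+1}}{2u},
\end{equation*}
where the last step uses $g\le w$, $n-w\le d$ and $c\ge2d/k$. On the other hand, $k\mu_{u+1}/(u+1)\ge\Lambda/w\ge2$, and $\lfloor y\rfloor\ge2y/3$ for $y\ge2$. Since $u\ge3$,
\begin{equation*}
\lambda(K,j)\ge\frac23\cdot\frac{k\mu_{u+1}}{u+1}\ge\frac{k\mu_{u+1}}{2u}.
\end{equation*}
So \eqref{eq:cap} holds in both cases.
\end{proof}

\begin{Theorem}\label{thm:upper}
For every $2\le\theta\le r$, there is an $[[n,k]]$ quantum MDS array code $\mathcal C_2$ with the $\theta$-optimal access property and
\begin{equation}\label{eq:upper}
N\le w\binom wg\,\theta^{g}\,(e\theta)^{n/\theta},
\end{equation}
where $g$ and $w$ are given in \eqref{eq:param}. It exists for every prime power $q$ satisfying \eqref{eq:q}.
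\end{Theorem}
\begin{proof}
If $w\ge n$, take the code of Example \ref{ex:product}, for which $N=\theta^n\le\theta^{g+v}$. Otherwise, take the weights in \eqref{eq:mu}. The code has the asserted properties by Lemma \ref{lem:flow} and Theorems \ref{thm:mds} and \ref{thm:repair}. Moreover,
\begin{equation*}
N\le\Lambda\sum_{p=0}^n\binom np(\theta-1)^{w-p}=\Lambda(\theta-1)^{g+v}\Big(\frac\theta{\theta-1}\Big)^n
\le\Lambda(\theta-1)^g\left[\theta\Big(\frac\theta{\theta-1}\Big)^{\theta-1}\right]^{n/\theta},
\end{equation*}
and the expression in square brackets is less than $e\theta$.
\end{proof}

\section{A Lower Bound on the Sub-packetization Level}
In Lemma \ref{lem:flow}, the largest vertices must contain a helper node whichever nodes stay out of the repair, and this is why $w$ exceeds $n-1-d$. In this section, we show that every code faces the same obstacle. Fix any quantum MDS array code with the $\theta$-optimal access property, and define
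\begin{equation*}
\Omega_i=A_i\cup\bigcup_{j\ne i}B_{i,j},\qquad\Omega_{\cI}=\bigcap_{i\in\cI}\Omega_i,
\end{equation*}
where $\Omega_\emptyset$ is the set of all stored qudits. We first show that these intersections shrink quickly, and then that they cannot vanish early.

\begin{Lemma}\label{lem:shrink}
Let $\cI\subseteq[0:n)$ with $|\cI|\le t-1$. Then
\begin{itemize}
\item[(i)] the number $b_{\cI}=|\Omega_{\cI}\cap A_j|$ is the same for all $j\notin\cI$, and $\Delta(\Omega_{\cI})=2rb_{\cI}$;
\item[(ii)] $b_{\cI\setminus\{i\}}\ge\theta\, b_{\cI}$ for every $i\in\cI$.
\end{itemize}
\end{Lemma}
\begin{proof}
For an $r$-subset $\cL$, call a set $X$ of stored qudits \textit{$\cL$-tight} if $\Delta(X)=2|X\cap A_{\cL}|$. The function $2|X\cap A_{\cL}|-\Delta(X)$ is non-negative by P3 and submodular by P2. Hence unions and intersections of $\cL$-tight sets are $\cL$-tight. The set $\Omega_\emptyset$ is $\cL$-tight, since its entropy is $S(R)=kN$.

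Let $i\notin\cL$, let $\cD$ be an $(r-\theta)$-subset of $\cL$, and put $\cH=[0:n)\setminus(\cD\cup\{i\})$. The set $\Omega_i\setminus A_{\cD}=A_i\cup B_{i,\cH}$ has exactly $N$ qudits in $A_{\cL}$. By Lemma \ref{lem:repair}, its deficiency is $2N+\Delta(B_{i,\cH})$. Thus P3 gives
\begin{equation}\label{eq:tight}
\Omega_i\setminus A_{\cD}\text{ is $\cL$-tight},\qquad\Delta(B_{i,\cH})=0.
\end{equation}
Taking the union over all such $\cD$ shows that $\Omega_i$ is $\cL$-tight. Consequently,
\begin{equation*}
\Delta(\Omega_{\cI})=2\sum_{j\in\cL}|\Omega_{\cI}\cap A_j|
\end{equation*}
for every $r$-subset $\cL$ of $[0:n)\setminus\cI$. The latter set has at least $r+1$ elements. Comparing two choices of $\cL$ that differ in one element, we get (i).

For (ii), choose $\cL$ disjoint from $\cI$, and choose $\cD$ and $\cH$ for node $i$ as above. The set $X=\Omega_{\cI}\cap(\Omega_i\setminus A_{\cD})$ is $\cL$-tight, so $\Delta(X)=2\theta b_{\cI}$. Since $X\setminus A_i\subseteq B_{i,\cH}$, we have $\Delta(X\setminus A_i)=0$ by \eqref{eq:tight} and P1. Finally, $X\cap A_i=\Omega_{\cI\setminus\{i\}}\cap A_i$, so P1 gives $\Delta(X)\le2b_{\cI\setminus\{i\}}$.
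\end{proof}

\begin{Lemma}\label{lem:mono}
If $|\cI|\le n-d$, then $b_{\cI}>0$.
\end{Lemma}
\begin{proof}
The numbers $b_{\cI}$ are defined in this range, as $n-d=r-\theta+1\le t-1$. We use induction on $|\cI|$, starting from $b_\emptyset=N$. Suppose that $|\cI|\le n-1-d$ and $b_{\cI}>0$, and let $j\notin\cI$. There is a set $\cH$ of $d$ nodes that is disjoint from $\cI\cup\{j\}$. Put
\begin{equation*}
P=\Omega_{\cI}\cap A_j,\qquad X=\Omega_{\cI}\setminus A_j,\qquad Y=B_{j,\cH}.
\end{equation*}
Apply P3 with an $r$-subset that contains $j$ and is disjoint from $\cI$. This gives $\Delta(X)\le2(r-1)b_{\cI}$. By Lemma \ref{lem:shrink}(i),
\begin{equation*}
S(P|X)=|P|-\Delta(\Omega_{\cI})+\Delta(X)\le-b_{\cI}.
\end{equation*}
Node $j$ is repairable from $Y$, so Lemma \ref{lem:repair} gives
\begin{equation*}
S(P|Y)\le S(A_j|Y)+|A_j\setminus P|=-b_{\cI}.
\end{equation*}
Both $X$ and $Y$ are disjoint from $P$. If they were also disjoint from each other, these two inequalities would contradict \eqref{eq:wm}. Hence some qudit lies in $X\cap Y$. It belongs to $\Omega_{\cI\cup\{j\}}$ and is stored at a node of $\cH$, so $b_{\cI\cup\{j\}}>0$.
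\end{proof}

\begin{Theorem}\label{thm:lower}
Every $[[n,k]]$ quantum MDS array code with the $\theta$-optimal access property satisfies
\begin{equation*}
N\ge\theta^{\max\{n-d,\ \lceil(n-1)/\theta\rceil\}}.
\end{equation*}
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:shrink}(ii), $N\ge\theta^{|\cI|}$ whenever $|\cI|\le t-1$ and $b_{\cI}>0$. Lemma \ref{lem:mono} then gives $N\ge\theta^{n-d}$. Next, each of the $n-1$ sets $B_{i,0}$ contains a fraction $1/\theta$ of $A_0$. So some qudit lies in at least $\lceil(n-1)/\theta\rceil$ of them. This number is at most $t-1$, because $t-1\ge(n-1)/2$. Hence $b_{\cI}>0$ for some $\cI$ of this size.
\end{proof}

\begin{Remark}\label{rem:group}
In the classical codes of \cite{VBK,LWHY,LLT}, two nodes of the same group read disjoint sets of symbols from each helper node. Lemma \ref{lem:mono} with $|\cI|=2$ shows that no quantum MDS array code with $d\le n-2$ has this access pattern.
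\end{Remark}

\section{Comparisons}
In this section, we first compare our upper and lower bounds, and then compare quantum codes with classical ones.

\begin{Theorem}\label{thm:main}
Fix $\rho>0$ and let $k\ge\rho n$. With implied constants that depend only on $\rho$,
\begin{itemize}
\item[(i)] $\log N^*=\Theta\big((n/\theta+n-d)\log\theta\big)$ for all $2\le\theta\le r$;
\item[(ii)] $\theta^{n-d}\le N^*\le\theta^{n-d+O(1)}$ if $\theta\ge\rho n$.
\end{itemize}
Both statements remain true if the qudits are required to be qubits.
\end{Theorem}
\begin{proof}
The lower bounds follow from Theorem \ref{thm:lower}. For the upper bounds we use \eqref{eq:upper}. Since $c\le\lceil2/\rho\rceil$, we have $g=n-d+O(1)$ and $w=n/\theta+n-d+O(1)$. Then (i) follows from $w\binom wg\le4^w\le\theta^{2w}$ and $e\theta\le\theta^3$. In (ii) we have $v\le n/\theta\le1/\rho$ and $w=O(\theta)$. Hence both $w\binom wg\le w^{v+1}$ and $(e\theta)^{n/\theta}$ are $\theta^{O(1)}$.

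For qubits, let $q=2^m$ be the least power of two that satisfies \eqref{eq:q}, and regard every qudit as $m$ qubits. This multiplies the sub-packetization level by $m=O(n+\log N)=n^{O(1)}$. As $n\le\theta^{1+n/\theta}$, neither estimate is affected.
\end{proof}

Table \ref{tab:general} compares these results with the classical codes of \cite{LWHY} that have the same $n$, $r$ and $d$. Its last row follows from \eqref{eq:upper}, because $g=O(1)$ for fixed $r$. Table \ref{tab:numbers} gives a numerical example. We draw the following conclusions.
\begin{itemize}
\item If all surviving nodes help, quantum codes need no more than classical ones. The code $\mathcal C_1$ has exactly the least sub-packetization level unless $n\equiv1\pmod r$, and then it is within a factor $r$ of it.
\item If $k$ and $\theta$ are proportional to $n$, a polynomial sub-packetization level is possible if and only if $n-d$ is bounded. Classical codes achieve one for all such parameters.
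\item If $n-d$ is proportional to $n$ as well, then $N^*=2^{\Theta(n\log n)}$, and the code $\mathcal C_2$ is optimal up to a polynomial factor.
\end{itemize}

\begin{table}[htbp]
\centering
\caption{Sub-packetization levels of MDS array codes with the $\theta$-optimal access property}\label{tab:general}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Parameters & Classical codes \cite{LWHY} & Quantum lower bound & Quantum codes\\
\hline\hline
$d=n-1$ & $r^{\lceil n/r\rceil}$ & $r^{\lceil(n-1)/r\rceil}$ & $r^{\lceil n/r\rceil}$ \ ($\mathcal C_1$)\\
\hline
$k,\theta=\Theta(n)$ & $n^{O(1)}$ & $\theta^{n-d}$ & $\theta^{n-d+O(1)}$ \ ($\mathcal C_2$)\\
\hline
$r$ fixed, $n\to\infty$ & $\theta^{\lceil n/\theta\rceil}$ & $\theta^{\lceil(n-1)/\theta\rceil}$ & $n^{O(1)}(e\theta)^{n/\theta}$ \ ($\mathcal C_2$)\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{Sub-packetization levels for $n=60$ and $r=20$}\label{tab:numbers}
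\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $\theta$ & Sufficient for classical codes & Necessary for quantum codes\\
\hline\hline
$59$ & $20$ & $20^3$ & $20^3$\\
$54$ & $15$ & $15^4$ & $15^6$\\
$49$ & $10$ & $10^6$ & $10^{11}$\\
$44$ & $5$ & $5^{12}$ & $5^{16}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
We determined the least sub-packetization level of quantum MDS array codes with the optimal access property, up to a constant factor in the exponent, for all repair degrees and all rates bounded away from zero. The codes come from a generic method that appends stored qudits and message qudits to other instances. The lower bound shows that, unlike in the classical case, the nodes left out of a repair force the sub-packetization level up. Some questions remain. The coefficients $\gamma_\ell$ are obtained by an existence argument over a large field. For fixed $r$ and $d<n-1$, our bounds differ by a factor of about $e^{n/\theta}$, and for vanishing rates they need not match. Finally, the bound $N\ge\theta^{n-d}$ relies on Definition \ref{def:access}, and we do not know whether it persists when the accessed qudits may depend on the whole set of helper nodes.

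\appendices

\section{Proof of Lemma \ref{lem:repair}}\label{app:repair}
Let $C$ consist of $R$ and all stored qudits outside $A_i\cup B$. The repair channel acts on $B$ only and restores $\psi$. By the data processing inequality, $I(C;B)\ge I(C;A_i\cup B)$, so $I(C;A_i|B)=0$. Since $\psi$ is pure, $S(C\cup B)=S(A_i)$ and $S(C\cup B\cup A_i)=0$. Therefore
\begin{equation*}
0=I(C;A_i|B)=S(A_i|B)-S(A_i|B\cup C)=S(A_i|B)+S(A_i).
\end{equation*}
By Lemma \ref{lem:pure}, $S(A_i)=N$, which proves the claim.

\section{Proof of Lemma \ref{lem:orient}}\label{app:orient}
Regard the PCGs \eqref{eq:pcg} of $\cV$ as a linear system whose unknowns are the variables of the edges that meet $\cV$ and are not inputs. Each such edge leaves exactly one vertex of $\cV$, and exactly $p_K$ edges leave $K$. Hence the coefficient matrix $M$ is square, of order $\sum_{K\in\cV}p_K$.

The column of an output is supported on the rows of one vertex, and it is a constant vector multiplied by $1$ or $\gamma_\ell$. Take these factors out of $\det M$. The column of a bond $\ell$ with both ends in $\cV$ has the form $\mathbf a_\ell+\gamma_\ell\mathbf a'_\ell$, where the constant vectors $\mathbf a_\ell$ and $\mathbf a'_\ell$ are supported on the rows of its smaller and its larger end, respectively. Expand the determinant by linearity in these columns. There is one term for each way of choosing one end of every such bond, and distinct choices give distinct monomials in the $\gamma_\ell$.

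Consider the term in which every bond chooses the vertex that it leaves. After a permutation of the columns, its matrix is block diagonal. The block of $K$ is a Vandermonde matrix on $p_K$ distinct elements, so the coefficient of this monomial is nonzero. Thus $\det M$ is a nonzero polynomial of degree at most $1$ in each $\gamma_\ell$. Wherever it does not vanish, every assignment to the inputs extends to a unique solution.

Reversing all edges gives another orientation that is balanced on $\cV$, in which the inputs and the outputs are exchanged. Let $M'$ be its matrix. Then $\Gamma=\det M\cdot\det M'$ has the required properties.

\end{document}
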